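# Integrating Functions with Essential Singularities on the Sphere and on Complex Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that principal values of integrals with essential singularities along a divisor exist and are given by residues. For a real-analytic numerator no growth condition is needed. For a numerator of Gevrey class $s$ we give a growth condition governed by the Łojasiewicz exponent of the divisor. It is optimal for every divisor when $s$ is close to $1$, and for all $s$ in the case of normal crossings and of diagonals. On the sphere it is necessary and sufficient, and the residues are explicit series.

## 1. Introduction

An integral whose integrand has poles can be given a value by removing shrinking neighborhoods of the poles. Dickenstein, Iriondo and Rojas [3] showed that on the sphere, for numerators of finite smoothness, this principal value is a sum of residues of a solution of a $\bar\partial$-equation. For smooth numerators, principal values exist in every dimension by the theorem of Herrera and Lieberman [8]. The theory has since been developed for configuration spaces of curves [13, 20], for mixed holomorphic and antiholomorphic poles [6, 12], for multivalued integrands [1] and for Feynman graphs on Kähler manifolds [18]. In all these works the singularities have finite order, so that an integrand containing $e^{1/z}$ is already excluded.

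We remove this restriction. The method is to regard a complex manifold $X$ as the diagonal of $X\times\bar X$. There the boundary of a thin tube around the singular divisor can be pushed away from the singularities, and the new cycle can be chosen with bounded volume.

Our main result (Theorem 3.4 and Corollary 3.5) concerns integrands that are locally sums of terms $F\varphi$, where $F$ is holomorphic outside a divisor $\{\sigma=0\}$. The principal value exists and is a sum of residues in two cases:

- $\varphi$ is real-analytic and $F$ is arbitrary;
- $\varphi$ is of Gevrey class $s>1$ and $\log^+|F|=o\big(|\sigma|^{-1/(\kappa(s-1))}\big)$, where $1-1/\kappa$ is the Łojasiewicz gradient exponent of $\sigma$.

Theorem 3.6 shows that $o$ cannot be replaced by $O$. It applies to every divisor if $(\kappa-2)(s-1)<1$, and for all $s$ if $\kappa$ equals the multiplicity. We do not decide optimality in the remaining cases. On the sphere we obtain Theorem 4.3, which contains the main theorem of [3].

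Several ingredients are borrowed. The doubling $X\times\bar X$ is used for logarithmic forms by Brown and Dupont [2]. The length estimate for gradient trajectories is due to Łojasiewicz [14]. Combining Stokes' formula with almost analytic extensions is a standard way to construct boundary values [5, 17]. The one-variable results are elementary and close to Komatsu's description of ultradistributions [10]. In several variables, Mebkhout [15] showed that essential singularities arise from poles through differential operators of infinite order, but this does not give convergence of the truncated integrals. To our knowledge Theorems 3.4 and 3.6 are new.

Section 2 collects the tools. Section 3 proves the results on complex manifolds, and Section 4 treats the sphere and its powers.

## 2. Preliminaries

Throughout, $X$ is a complex manifold of dimension $n$, and $\sigma$ is a holomorphic section of a line bundle whose zero set $D$ is a hypersurface. Multiplicities are allowed. The bundle carries a smooth Hermitian metric that is real-analytic near $D$. Thus near each $p\in D$,
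$$|\sigma|^2=|f|^2e^{\psi},$$
with $f$ holomorphic and $\psi$ real-analytic. We fix a closed real-analytic embedding of $X$ in a Euclidean space [7], and use it to measure distances $|z-w|$, lengths and volumes. The letters $c,C$ denote positive constants.

**Łojasiewicz inequality** (see [11]). *There is a least number $\kappa(p)\ge1$ such that*
$$|df|\ge c\,|f|^{1-1/\kappa(p)}\quad\text{near }p. \tag{1}$$
*It is rational, and the two sides of (1) are comparable along some holomorphic arc through $p$ not contained in $D$.*

The function $\kappa(p)$ is upper semicontinuous and independent of the choice of $f$. Let $\mu(p)$ be the order of vanishing of $f$ at $p$. Evaluating (1) on a generic line gives $\kappa(p)\ge\mu(p)$. The inequality can be strict: $f=z_1^2-z_2^k$ with $k\ge2$ has $\mu(0)=2$ and $\kappa(0)=k$.

**Lemma 2.1.** *If $f=\ell_1\cdots\ell_\mu$ is a product of nonzero linear forms, then $\kappa(0)=\mu$.*

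*Proof.* Let $f(x)\ne0$, put $\delta=\min_i|\ell_i(x)|$, and fix a large $M$. One of the intervals $(M^j\delta,M^{j+1}\delta]$, $0\le j\le\mu$, contains no $|\ell_i(x)|$. Let $T=\{i:|\ell_i(x)|\le M^j\delta\}$, which is nonempty. By linear algebra there is a vector $v$ with $\ell_i(v)=\ell_i(x)$ for $i\in T$ and $|v|\le CM^j\delta$. Then $df_x(v)/f(x)=\#T+O(1/M)$. Hence $|df/f|\ge c/\delta\ge c|f|^{-1/\mu}$. $\square$

A smooth function $h$ belongs to the Gevrey class $G^s$ if locally, for some $A>0$,
$$\|h\|_A:=\sup_{\alpha,x}\frac{|\partial^\alpha h(x)|}{A^{|\alpha|}\,|\alpha|!^{\,s}}<\infty .$$
The class $G^1$ consists of the real-analytic functions. For $s>1$ there are partitions of unity in $G^s$. Leibniz' rule gives
$$\|h_1\cdots h_k\|_{kA}\le\|h_1\|_A\cdots\|h_k\|_A. \tag{2}$$

Let $\bar X$ be $X$ with the conjugate complex structure. We write $(z,w)$ for the points of $Y=X\times\bar X$ and identify $X$ with the diagonal $\Delta$. Real-analytic functions on $X$ extend holomorphically to a neighborhood of $\Delta$. Real-analytic $2n$-forms extend to holomorphic $(2n,0)$-forms. For Gevrey functions there is the following substitute.

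**Almost analytic extension** ([5, 17]). *Let $s>1$ and let $h\in G^s(\mathbb C^n)$ have compact support. There is a smooth function $\tilde h$ on $\mathbb C^n\times\overline{\mathbb C^n}$, equal to $h$ on $\Delta$ and supported in any prescribed neighborhood of $\operatorname{supp}h\subset\Delta$, such that*
$$|\bar\partial\tilde h(z,w)|\le C\exp\big(-c\,|z-w|^{-1/(s-1)}\big). \tag{3}$$

Indeed, take linear coordinates $x+iy$ in which $\Delta=\{y=0\}$. Let $\chi$ be a cut-off function equal to $1$ near $0$, let $M$ be large, and set
$$\tilde h=\sum_\alpha\frac{\partial^\alpha h(x)}{\alpha!}(iy)^\alpha\,\chi\big(M(|\alpha|+1)^{s-1}y\big).$$
In $\bar\partial\tilde h$ all terms cancel except those with $M(|\alpha|+1)^{s-1}|y|\asymp1$. For these, the terms of degree $k=|\alpha|$ add up to $O(e^{-k})$, which gives (3).

Finally we need three facts about sets definable in the o-minimal structure $\mathbb R_{\rm an}$. These include all compact subanalytic sets.

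**(S1)** Consider a definable family of compact sets $Z_t$, with finitely many definable families of closed subsets. The parameter space is a finite union of definable pieces with the following property. Over each piece there are a finite simplicial complex and a definable family of homeomorphisms from it onto $Z_t$, carrying fixed subcomplexes onto the given subsets [4, Chs. 8 and 9].

**(S2)** In a definable family of sets of dimension at most $k$, all contained in one bounded set, the $k$-dimensional volumes are uniformly bounded [19].

**(S3)** Smooth forms can be integrated over continuous definable simplices, and the change of variables formula and Stokes' formula hold [9].

## 3. Some results in several complex variables

In this section $\omega$ is a continuous $2n$-form on $X\setminus D$ that vanishes outside a compact set $S\subset X$. If $X$ is compact we may take $S=X$.

**Definition 3.1.** We put
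$$I(\varepsilon)=\int_{|\sigma|>\varepsilon}\omega,\qquad \mathrm{PV}\!\int_X\omega=\lim_{\varepsilon\to0}I(\varepsilon),$$
provided the limit exists.

Let $K\subset X$ be a compact subanalytic set whose interior contains $S$. Let $\kappa$ be a rational number with $\kappa\ge\kappa(p)$ for all $p\in D\cap K$. Put $\Delta_0=\{(p,p):p\in D\cap K\}$.

**Definition 3.2.** A *$\kappa$-extension* of $\omega$ is a smooth $(2n,0)$-form $\tilde\omega$ on $U\setminus(D\times\bar X)$, where $U$ is a neighborhood of $\Delta_0$ in $Y$, such that:

1. $\tilde\omega$ restricts to $\omega$ on $\Delta$;
2. $\tilde\omega(z,w)=0$ for $z$ outside some compact set $K'\subset\operatorname{int}K$;
3. for every $\Lambda>0$, $\bar\partial\tilde\omega=O(|\sigma(z)|^{1/\kappa})$ as $(z,w)$ tends to $\Delta_0$ within the region $|z-w|\le\Lambda|\sigma(z)|^{1/\kappa}$.

No bound is imposed on $\tilde\omega$ itself.

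**Proposition 3.3.** *If $\omega$ has a $\kappa$-extension, then its principal value exists and*
$$I(\varepsilon)=\mathrm{PV}\!\int_X\omega+O(\varepsilon^{2/\kappa}).$$
*The principal value is the same for all metrics that are real-analytic near $D$.*

*Proof.* Write a second such metric as $|\sigma|^2e^{\gamma}$. We treat the metrics $|\sigma|^2e^{\tau\gamma}$, $0\le\tau\le1$, simultaneously. All constants below are independent of $\tau$ and of the small parameter $t>0$.

Cover $D\cap K$ by small geodesically convex open sets $O_p$ such that $\psi$ and $\gamma$ extend holomorphically to $O_p\times O_p\subset Y$. On this set define
$$N(z,w)=f(z)\,\overline{f(w)}\,e^{\psi(z,w)+\tau\gamma(z,w)}.$$
These functions agree on $\Delta$, and the overlaps are connected. So they define one holomorphic function $N$ near $\Delta_0$, and the extensions of $\gamma$ patch in the same way. After shrinking $U$,
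$$N|_\Delta=|\sigma|^2e^{\tau\gamma},\qquad |N(z,w)|\asymp|\sigma(z)|\,|\sigma(w)|\quad\text{on }U. \tag{4}$$

*Step 1: a flow preserving $N$.* By (1), $|\partial\log|\sigma|^2|\ge c|\sigma|^{-1/\kappa}$ near $D\cap K$. Hence near $D\cap K$, and off $D$, there is a smooth vector field $V$ of type $(1,0)$ with
$$V\log|\sigma|^2=1,\qquad|V|\le C|\sigma|^{1/\kappa}.$$
Let $V_1$ be $V$ acting in $z$, and let $V_2$ be $\bar V$ acting in $w$. Both have type $(1,0)$ on $Y$. Since $Vf/f=1+O(|V|)$,
$$V_1N/N=1+O(|\sigma(z)|^{1/\kappa}),\qquad V_2N/N=1+O(|\sigma(w)|^{1/\kappa}).$$
Shrink $U$ so that both quotients have modulus between $1/2$ and $2$. On $U\setminus\{N=0\}$ put
$$W=V_1-\frac{V_1N}{V_2N}\,V_2 .$$
The real field $W+\bar W$ preserves $N$ and increases $\log|\sigma(z)|$ at unit rate.

Follow its trajectory from a point $(x,x)$ with $x\in K$ and $N(x,x)=t$. By (4),
$$|\sigma(z)|\,|\sigma(w)|\asymp t\asymp|\sigma(x)|^2\le|\sigma(z)|^2 .$$
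Thus $|\sigma(w)|\le C|\sigma(z)|$, and the speed is at most $C|\sigma(z)|^{1/\kappa}$. This bound grows exponentially in time. Integrating it gives a constant $\Lambda$ such that
$$|z-x|+|w-x|\le\Lambda|\sigma(z)|^{1/\kappa} \tag{5}$$
as long as the trajectory stays in $U$.

Consider the set
$$H=\big\{(z,w):\ \operatorname{dist}(z,K)\le\Lambda\rho^{1/\kappa},\ \ |\sigma(z)|\le\rho,\ \ |z-w|\le\Lambda|\sigma(z)|^{1/\kappa}\big\}.$$
For small $\rho$ it is compact and subanalytic, and it shrinks to $\Delta_0$ as $\rho\to0$. Fix $\rho$ so small that $H\subset U$, the bound in Definition 3.2(3) holds on $H\setminus(D\times\bar X)$, and $\Lambda\rho^{1/\kappa}<\operatorname{dist}(\partial K,K')$. The last condition is void if $\partial K$ is empty.

For small $t$ define the compact sets
$$Z=H\cap\{N=t\},\qquad \Gamma=Z\cap\Delta\cap(K\times K),$$
$$Z_1=Z\cap\{|\sigma(z)|=\rho\},\qquad Z_0=Z\cap\{\operatorname{dist}(z,\partial K)\le\Lambda\rho^{1/\kappa}\}.$$
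The set $Z$ does not meet $D\times\bar X$, and $\tilde\omega$ vanishes near $Z_0$. By (5), a trajectory starting on $\Gamma$ stays in $Z$ until it reaches $Z_1$. Running it from $(x,x)$ for time $\log(\rho/|\sigma(x)|)$ gives a homotopy in $Z$ that moves $\Gamma$ into $Z_1$ and keeps $\Gamma\cap\partial K$ inside $Z_0$.

*Step 2: chains of bounded volume.* The flow gives no control of volumes, so we retain only its consequence in homology.

The sets $Z,\Gamma,\Gamma\cap\partial K,Z_0,Z_1$ form definable families in $(t,\tau)$. Triangulate them by (S1). Away from $\partial K$, the set $\Gamma$ is a smooth hypersurface of $X$, which we orient as the boundary of $\{N\le t\}$. Its $(2n-1)$-simplices not contained in $\partial K$ form a chain $[\Gamma]$ with boundary in $\Gamma\cap\partial K$.

By Step 1, $[\Gamma]$ is zero in $H_{2n-1}(Z,Z_0\cup Z_1)$. Singular and simplicial homology agree, so
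$$[\Gamma]=\partial\Theta+\Gamma_1+\Gamma_0 \tag{6}$$
for simplicial chains $\Theta$ in $Z$, $\Gamma_1$ in $Z_1$ and $\Gamma_0$ in $Z_0$.

Only finitely many complexes occur. In each of them only finitely many chains $[\Gamma]$ occur, because their coefficients are $0$ or $\pm1$. Choose one solution of (6) for each. Then the number of simplices and the coefficients are bounded independently of $(t,\tau)$. By (S2), the volumes of $\Theta$ and $\Gamma_1$, counted with multiplicity, are also bounded independently of $(t,\tau)$.

*Step 3: Stokes' formula.* Put $E=V_2/(V_2N)$, so that $EN=1$. On $Z$, (4) gives
$$|E|\le C\,t^{-1}|\sigma(w)|^{1/\kappa}\le C\,t^{1/\kappa-1}|\sigma(z)|^{-1/\kappa}. \tag{7}$$
Let $\beta=\iota_E\tilde\omega$. Since $\tilde\omega$ has type $(2n,0)$, we have $dN\wedge\tilde\omega=0$, and therefore $\tilde\omega=dN\wedge\beta$. It follows that $\bar\partial\tilde\omega=d\tilde\omega=-dN\wedge d\beta$. Contracting with $E$ and restricting to $\{N=t\}$ gives
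$$d\beta=-\iota_E\bar\partial\tilde\omega\quad\text{on }\{N=t\}.$$
By (7) and Definition 3.2(3), this restriction is $O(t^{1/\kappa-1})$ on $Z$.

The form $\tilde\omega$ is bounded on the fixed compact set $H\cap\{|\sigma(z)|=\rho\}$. So $\beta=O(t^{1/\kappa-1})$ on $Z_1$. Also $\beta=0$ near $Z_0$. From (6), (S3) and Step 2 we conclude that
$$\int_\Gamma\beta=\int_\Theta d\beta+\int_{\Gamma_1}\beta=O(t^{1/\kappa-1}). \tag{8}$$

*Step 4: conclusion.* On $\Delta$ we have $\omega=dN\wedge\beta$ with $N$ real. For $\tau=0$ and small $\varepsilon'<\varepsilon$, Fubini's theorem and (8) give
$$I(\varepsilon')-I(\varepsilon)=\int_{\varepsilon'^2}^{\varepsilon^2}\Big(\int_\Gamma\beta\Big)dt=O(\varepsilon^{2/\kappa}).$$
This proves existence and the error estimate.

The form $\gamma\tilde\omega$ is a $\kappa$-extension of $\gamma\omega$ near $D$, so (8) applies to it. Since $\partial_\tau N=\gamma N$,
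$$\frac{\partial}{\partial\tau}\int_{|\sigma|^2e^{\tau\gamma}>t}\omega=t\int_\Gamma\gamma\beta=O(t^{1/\kappa}).$$
Integrating over $\tau$ and letting $t\to0$ shows that the two metrics give the same limit. $\square$

We can now prove the main result.

**Theorem 3.4.** *Suppose that each $p\in D$ has a neighborhood in which $\omega$ is a finite sum of terms $F\varphi$, where $F$ is holomorphic outside $D$ and $\varphi$ is a $2n$-form on the whole neighborhood. Assume one of the following:*

**(A)** *all the forms $\varphi$ are real-analytic;*

**(G)** *for some $s>1$, all the forms $\varphi$ are of class $G^s$, and the functions $F$ attached to $p$ satisfy*
$$\log^+|F|=o\Big(|\sigma|^{-\frac1{\kappa(p)(s-1)}}\Big)\quad\text{as }\sigma\to0. \tag{9}$$

*Then $\mathrm{PV}\!\int_X\omega$ exists, and it is the same for all metrics that are real-analytic near $D$. Moreover*
$$I(\varepsilon)=\mathrm{PV}\!\int_X\omega+O(\varepsilon^{2/\kappa}),\qquad\kappa=\max_{p\in D\cap S}\kappa(p).$$

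*Proof.* We may assume that $D$ meets $S$.

(A) By semicontinuity, $S$ has a compact subanalytic neighborhood $K$ with $\kappa(p)\le\kappa$ on $D\cap K$. Let $K'\subset\operatorname{int}K$ be a compact neighborhood of $S$. For $p\in D\cap K$ choose a small geodesically convex neighborhood $O_p$, contained in $K'$ if $p\in S$ and disjoint from $S$ otherwise.

The form $\sum F(z)\varphi(z,w)$ is holomorphic on $(O_p\setminus D)\times O_p$. The overlap of two such sets is connected, and if it is nonempty it meets $\Delta$, where both forms equal $\omega$. So these forms patch. The result has $\bar\partial\tilde\omega=0$ and vanishes for $z\notin K'$. It is therefore a $\kappa$-extension.

(G) A partition of unity of class $G^s$ reduces the problem to $\omega=Fh\,dz\wedge d\bar z$, apart from a form vanishing near $D$. Here $h\in G^s$ is supported in the interior of a small closed coordinate ball $K$ centered at some $p\in D\cap S$, and (1) holds near $K$.

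Put $\tilde\omega=F(z)\tilde h(z,w)\,dz\wedge d\bar w$. In the region $|z-w|\le\Lambda|\sigma(z)|^{1/\kappa(p)}$, (3) gives
$$|\bar\partial\tilde\omega|\le C|F(z)|\exp\Big(-c_\Lambda|\sigma(z)|^{-\frac1{\kappa(p)(s-1)}}\Big).$$
By (9), this tends to zero faster than any power of $|\sigma(z)|$. So $\tilde\omega$ is a $\kappa(p)$-extension.

In both cases Proposition 3.3 applies. $\square$

**Remark.** A smooth function has an extension whose $\bar\partial$ vanishes to infinite order on $\Delta$. So Proposition 3.3 also covers meromorphic $F$ with smooth $\varphi$. This recovers the existence theorem of [8] on manifolds.

Now let $X$ be compact and connected, and let $D_1,\dots,D_r$, $r\geq1$, be the connected components of $D$. For small $\varepsilon$, let $T_j(\varepsilon)$ be the part of $\{|\sigma|\le\varepsilon\}$ near $D_j$.

**Corollary 3.5.** *Let $\omega$ be as in Theorem 3.4. Let $\eta$ be any $C^1$ form of type $(n,n-1)$ on $X\setminus D$ with $\bar\partial\eta=\omega$. Then the residues*
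$$\operatorname{Res}(\eta;D_j)=\frac1{2\pi i}\lim_{\varepsilon\to0}\int_{\partial T_j(\varepsilon)}\eta$$
*exist, and*
$$\mathrm{PV}\!\int_X\omega=-2\pi i\sum_j\operatorname{Res}(\eta;D_j).$$
*If $\omega$ is smooth on $X\setminus D$, such an $\eta$ exists.*

*Proof.* We have $d\eta=\omega$. By Stokes' formula, the integrals of $\eta$ over $\partial T_j(\varepsilon)$ and $\partial T_j(\varepsilon')$ differ by the integral of $\omega$ between these hypersurfaces. Apply Theorem 3.4 to $\chi_j\omega$, where $\chi_j$ equals $1$ near $D_j$ and $0$ near the other components. This shows that the limits exist. Stokes' formula on $\{|\sigma|\ge\varepsilon\}$ gives the identity.

The last assertion holds because $H^n(X\setminus D,\Omega^n)=0$. Indeed, the top cohomology of a coherent sheaf vanishes on every connected noncompact complex manifold [16]. $\square$

The next theorem shows that the exponent in (9) cannot be improved for any divisor.

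**Theorem 3.6.** *Let $p\in D$, $\kappa=\kappa(p)$, $s>1$ and $a=1/(\kappa(s-1))$. Assume that*
$$\kappa=\mu(p)\qquad\text{or}\qquad(\kappa-2)(s-1)<1.$$
*Then for every $B>0$ and every sufficiently small ball $O$ around $p$ there are*

- *a function $F$ holomorphic on $O\setminus D$ with $|F|\le\exp(B|\sigma|^{-a})$, and*
- *a function $h\in G^s$ with compact support in $O$,*

*such that $\int_{|\sigma|>\varepsilon}Fh\,dV$ is unbounded as $\varepsilon\to0$. Here $dV$ is Lebesgue measure in the coordinates of $O$.*

*Proof.* Normalize $f$ so that $\psi(p)=0$, and put $\delta=\min(1,1/(4a))$. Take $O$ so small that $\psi$ extends holomorphically, with $|\psi|\le\delta$, to a complex neighborhood of the closure of $O\subset\mathbb R^{2n}$. Fix $\chi\in G^s$ with compact support in $O$, with $0\le\chi\le1$ and $\chi=1$ near $p$.

Suppose the conclusion fails. Consider the Banach space of holomorphic functions on $O\setminus D$ with norm $\|F\|=\sup|F|e^{-B|\sigma|^{-a}}$. The uniform boundedness principle for bilinear forms gives, for every $A$,
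$$\sup_{\varepsilon>0}\Big|\int_{|\sigma|>\varepsilon}Fh\,dV\Big|\le C_A\|F\|\,\|h\|_{3A} \tag{10}$$
for all $h$ supported in $\operatorname{supp}\chi$.

For a large integer $m$ put $\varrho=(aB/m)^{1/a}$. The maximum of $y^{-m}e^{-By^{-a}}$ over $y>0$ is $\varrho^{-m}e^{-m/a}$. Hence $\varrho^m\|f^{-m}\|\le e^{-m/a+m\delta/2}$.

We apply (10) with $F=f^{-m}$ and $h=\chi e^{-m\psi/2}v$, where $v$ will be chosen below. Writing $|\sigma|^m=\int_0^{|\sigma|}m\varepsilon^{m-1}d\varepsilon$, we get
$$\int_{|\sigma|\le\varrho}\Big(\frac{|f|}{f}\Big)^m\chi v\,dV=\int_0^\varrho m\varepsilon^{m-1}\int_{\varepsilon<|\sigma|\le\varrho}Fh\,dV\,d\varepsilon .$$
For large $A$ we have $\|\chi\|_A<\infty$, and Cauchy's inequalities give $\|e^{-m\psi/2}\|_A\le e^{m\delta/2}$. So (2) and (10) yield
$$\Big|\int_{|\sigma|\le\varrho}\Big(\frac{|f|}{f}\Big)^m\chi v\,dV\Big|\le C_A'\,e^{-3m/(4a)}\|v\|_A. \tag{11}$$
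We shall contradict (11) with a wave packet placed where $|df|$ is as small as (1) allows.

*The center of the packet.* We claim that there are points $x_m\to p$ and radii $d_m$ with
$$|f(x_m)|=\varrho/4,\qquad|df(x_m)|\le C\varrho^{1-1/\kappa},$$
$$|f(x)-f(x_m)|\le\tfrac12|f(x_m)|\quad\text{for }|x-x_m|\le d_m,$$
and such that
$$m^{1-2s}d_m^{-2}\to0. \tag{12}$$

If $\kappa=\mu(p)$, take $x_m$ on a generic line through $p$. Then $|x_m-p|\asymp\varrho^{1/\kappa}$, and $|df|\le C|x-p|^{\kappa-1}$. So we may take $d_m=c\varrho^{1/\kappa}\asymp m^{1-s}$, and the quantity in (12) is $O(1/m)$.

Otherwise $\kappa>\mu(p)\ge2$. Take $x_m$ on an arc along which (1) is sharp. Then $|df(x_m)|\le C\varrho^{1/2}$, and Taylor's formula allows $d_m=c\varrho^{1/2}$. The quantity in (12) is $O(m^{(\kappa-2)(s-1)-1})$, which tends to zero by hypothesis. The claim follows.

On the ball $|x-x_m|\le d_m$ we have $|\sigma|\le\varrho$, and $\log(f/f(x_m))$ is holomorphic and bounded by $1$. Define the real linear form
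$$\xi(y)=m\operatorname{Im}\frac{df_{x_m}(y)}{f(x_m)}.$$
Then $|\xi|\le Cm\varrho^{-1/\kappa}\le Cm^s$. For $|y|\le d_m/2$, Cauchy's inequalities give
$$\Big|m\arg\frac{f(x_m+y)}{f(x_m)}-\xi(y)\Big|\le2m|y|^2/d_m^2. \tag{13}$$

*The packet.* Let $b$ be a Schwartz function on $\mathbb R^{2n}$ with integral $1$ whose Fourier transform is supported in the unit ball. Put $\lambda=m^{-s}$ and
$$v(x)=e^{i\xi(x-x_m)}\,b\big((x-x_m)/\lambda\big).$$
Then $|\partial^\alpha v|\le C(C_1m^s)^{|\alpha|}$, with $C_1$ independent of $m$ and $A$. Therefore
$$\|v\|_A\le C\exp\big(s(C_1/A)^{1/s}m\big).$$
Fix $A$ so large that the right side of (11) is $O(e^{-m/(2a)})$.

On the left side of (11), substitute $x=x_m+\lambda y$. By (12), $m\lambda^2/d_m^2\to0$. So by (13), after removal of a constant phase, the integrand tends pointwise to $b(y)$. It is dominated by $|b(y)|$. The left side of (11) is therefore $(1+o(1))\lambda^{2n}=(1+o(1))m^{-2ns}$. This is a contradiction. $\square$

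## 4. Integrals on the Sphere

We use the stereographic coordinate $z$ on $S^2=\mathbb C\cup\{\infty\}$, in which the area form is
$$d\Omega=\frac{2i\,dz\wedge d\bar z}{(1+z\bar z)^2}.$$
Let $P\subset S^2$ be a finite set containing $\infty$. Near $p\in P$ we use the coordinate $\zeta=z-p$, or $\zeta=1/z$ if $p=\infty$. Principal values are taken by removing the discs $|\zeta|\le\varepsilon$. This is Definition 3.1 with $\kappa=1$, for a metric with $|\sigma|=|\zeta|$ near each $p$.

In one variable a direct argument gives the residues in closed form.

**Definition 4.1.** A function $g$ has an *admissible singularity* at $p$ if $g=Fh$ near $p$, where $F=\sum_{j\in\mathbb Z}a_j\zeta^j$ is holomorphic in a punctured disc and one of the following holds:

(a) $h$ is real-analytic;

(b) $h\in G^s$ for some $s>1$, and $\log^+|F|=o(|\zeta|^{-1/(s-1)})$;

(c) $F=\zeta^{-m}$ with $m\ge2$, and $h\in C^{m-2,\alpha}$ for some $0<\alpha<1$.

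The poles considered in [3] are of type (c). So is any point near which $g$ is Hölder continuous, with $m=2$.

By the classical formula for the type of an entire function, the growth condition in (b) is equivalent to
$$|a_{-k}|^{1/k}=o(k^{1-s})\quad\text{as }k\to\infty. \tag{14}$$
For $s=1$, (14) holds for every $F$.

**Lemma 4.2.** *Suppose that $u\in G^s$ with $s\ge1$ and that $F$ satisfies (14), or that $u\in C^{m-1}$ and $F=\zeta^{-m}$. Then*
$$\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}Fu\,d\zeta=\sum_{k\ge0}a_{-k-1}\frac{\partial_\zeta^ku(0)}{k!}, \tag{15}$$
*and the series converges absolutely.*

*Proof.* Put
$$c_k(\varepsilon)=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}\zeta^{-k-1}u\,d\zeta .$$
A monomial $\zeta^j\bar\zeta^l$ contributes to $c_k$ only if $j-l=k$. So Taylor's formula gives $c_k(\varepsilon)\to\partial_\zeta^ku(0)/k!$ whenever $u\in C^k$. This settles the case of a pole.

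Now let $u\in G^s$. Its Taylor polynomial of degree $k-1$ does not contribute to $c_k$. Estimating the remainder gives $|c_k(\varepsilon)|\le C^{k+1}k!^{\,s-1}$, uniformly for small $\varepsilon$. By (14), dominated convergence applies to $\sum_k a_{-k-1}c_k(\varepsilon)$. The regular part of $F$ contributes $O(\varepsilon)$. $\square$

**Theorem 4.3.** *Let $g$ be locally Hölder continuous on $S^2\setminus P$, with an admissible singularity at each point of $P$. Then the equation*
$$\frac{\partial v}{\partial\bar z}=\frac{g}{(1+z\bar z)^2} \tag{16}$$
*has a $C^1$ solution on $\mathbb C\setminus P$. For every such solution the limits*
$$\operatorname{Res}(v;p)=\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}v\,dz$$
*exist, the principal value of $g$ exists, and*
$$\mathrm{PV}\!\int_{S^2}g\,d\Omega=-4\pi\sum_{p\in P}\operatorname{Res}(v;p).$$
*Near $p$ one has $v\,dz=(Fu+R)\,d\zeta$, where $u$ is as in Lemma 4.2 and $R$ is holomorphic in a punctured disc. The number $\operatorname{Res}(v;p)$ is the ordinary residue of $R$ plus the series (15).*

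*Proof.* Near $p$ write
$$\frac{d\bar z\wedge dz}{(1+z\bar z)^2}=q\,d\bar\zeta\wedge d\zeta,$$
with $q$ real-analytic. We first solve $\partial u/\partial\bar\zeta=qh$ near $0$.

In case (a), termwise integration of the power series gives a real-analytic solution. In cases (b) and (c), multiply $qh$ by a cut-off function of the same class and convolve with $1/(\pi\zeta)$. This gives $u\in G^s$ in case (b). In case (c) it gives $u\in C^{m-1,\alpha}$, by the Schauder estimate for the Cauchy transform.

The form $Fu\,d\zeta$ solves (16) near $p$. Cut these local solutions off and add them. The error in (16) is Hölder continuous with compact support in $\mathbb C\setminus P$. Convolving it with $1/(\pi z)$ gives a $C^1$ correction, and hence a global solution.

For any solution $v$, the form $v\,dz-Fu\,d\zeta$ is holomorphic in a punctured disc. Lemma 4.2 then gives the existence and the value of the residue. Finally $g\,d\Omega=-2i\,d(v\,dz)$, and Stokes' formula outside the discs gives the stated identity. $\square$

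On the sphere the growth condition is necessary for each individual $F$.

**Theorem 4.4.** *Let $s>1$ and let $F$ be holomorphic on $0<|\zeta|<1$. The principal value $\mathrm{PV}\!\int Fh\,d\Omega$ exists for all $h\in G^s$ with compact support in the unit disc if and only if $\log^+|F|=o(|\zeta|^{-1/(s-1)})$.*

*Proof.* Sufficiency follows from Theorem 4.3.

For necessity, absorb the analytic density of $d\Omega$ into $h$ and use Lebesgue measure $dV$. Fix a radial $\chi\in G^s$ with compact support in the disc, with $0\le\chi\le1$ and $\chi=1$ near $0$. By uniform boundedness,
$$\Big|\mathrm{PV}\!\int Fh\,dV\Big|\le C_A\|h\|_{2A}$$
for all $h$ supported in $\operatorname{supp}\chi$. Take $A$ large, put $r=m^{1-s}/A$, and let
$$h=\chi\,\zeta^me^{-m|\zeta|^2/r^2}.$$

As a function of two real variables, $\zeta^me^{-m|\zeta|^2/r^2}$ extends to an entire function. On each polydisc of radius $r$ with real center it is bounded by $(C_0r)^m$, where $C_0$ is an absolute constant. Cauchy's inequalities bound its norm $\|\cdot\|_A$ by
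$$(C_0r)^m\sup_k\,(Ar)^{-k}k!^{\,1-s}\le(C_0e^{s-1}r)^m .$$
On the other hand, rotation invariance gives
$$\mathrm{PV}\!\int Fh\,dV=a_{-m}\int\chi e^{-m|\zeta|^2/r^2}dV=(1+o(1))\,a_{-m}\,\pi r^2/m .$$
Using (2), we obtain $\limsup_m m^{s-1}|a_{-m}|^{1/m}\le C_0e^{s-1}/A$. Letting $A\to\infty$ gives (14). $\square$

Feynman graph integrals on the sphere lead to $X=(S^2)^n$, with $D$ the union of the diagonals. Let $\sigma=\prod_{i<j}(z_i-z_j)$, with the real-analytic metric for which $|\sigma|$ is the product of the chordal distances.

**Corollary 4.5.** *Let $n\ge2$, and let $F$ be holomorphic on the space of $n$ distinct points of $S^2$. Then*
$$\mathrm{PV}\!\int_{(S^2)^n}Fh\,d\Omega_1\cdots d\Omega_n$$
*exists for every real-analytic $h$. It exists for every $h\in G^s$, $s>1$, provided*
$$\log^+|F|=o\Big(|\sigma|^{-\frac{2}{n(n-1)(s-1)}}\Big).$$
*For every $s>1$, the corresponding local statement near a point where all $n$ coordinates coincide becomes false if $o$ is replaced by $O$.*

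*Proof.* Up to a unit, $\sigma$ is locally a product of linear forms. By Lemma 2.1, $\kappa(p)=\mu(p)\le n(n-1)/2$, with equality where all coordinates coincide. Apply Theorems 3.4 and 3.6. $\square$

We close with an example. The function
$$g=\exp\Big(\frac1z+\frac{z}{1+z\bar z}\Big)$$
is real-analytic on $S^2\setminus\{0\}$ and has an essential singularity of type (a) at $0$. A solution of (16) is
$$v=-\frac{e^{1/z}}{z^2}\Big(\exp\frac{z}{1+z\bar z}-1\Big).$$
Since $v=O(|z|^{-3})$ at infinity, the residue there vanishes. By (15), the residue at $0$ is the ordinary residue of $-z^{-2}e^{1/z}(e^z-1)$. Therefore
$$\mathrm{PV}\!\int_{S^2}g\,d\Omega=4\pi\sum_{k\ge0}\frac1{k!\,(k+1)!}=4\pi I_1(2),$$
where $I_1$ is the modified Bessel function.
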